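\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\title{Gluing Brill--Noether Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when two Brill--Noether curves in $\pp^r$, glued along a general set of points,
form a limit of curves of general moduli. This happens exactly when the Brill--Noether number
of the union is nonnegative, with one exception: the two curves coincide and cannot be moved
while passing through the points. This proves a conjecture of Larson for all $r$,
and also settles the boundary case which his conjecture leaves out.

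The proof uses a criterion for a stable map with any dual graph to be a Brill--Noether curve.
\end{abstract}

\section{Introduction}

To study general curves in projective space by degeneration, one has to know which reducible
curves are their limits. Results of this kind underlie Sernesi's construction of curves with the
expected number of moduli \cite{sernesi} and Larson's proof of the Maximal Rank Conjecture \cite{mrc}.
In this paper we answer the question for two general curves meeting at general points.

We use the terminology of \cite{rbn, rbn2}. For $r \geq 3$, a stable map $f \colon C \to \pp^r$ of degree $d$
and genus $g$ is a \emph{Brill--Noether curve} (\emph{BN-curve}) if it lies on a component of
$\bar{M}_g(\pp^r, d)$ which dominates $\bar{M}_g$ and whose general member is a nondegenerate
immersion of a smooth curve. It is \emph{interior} if it lies on only one component of $\bar{M}_g(\pp^r, d)$.
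By Brill--Noether theory, there is such a component if and only if
\[\rho(d, g, r) := (r + 1)d - rg - r(r + 1) \geq 0,\]
and it is then unique.

Let $f_i \colon C_i \to \pp^r$, for $i \in \{1, 2\}$, be BN-curves of degree $d_i$ and genus $g_i$, each with
$n$ marked smooth points mapping onto the same set $\Gamma$ of $n$ general points.
Such curves move through $\Gamma$ in families of dimension
\[\sigma_i := (r + 1) d_i - (r - 3)(g_i - 1) - (r - 1) n \geq 0.\]
Gluing the marked points gives a stable map $f \colon C_1 \cup_\Gamma C_2 \to \pp^r$ of degree
$d = d_1 + d_2$ and genus $g = g_1 + g_2 + n - 1$.

One would expect $f$ to be a BN-curve whenever $\rho(d, g, r) \geq 0$ (Conjecture~1.2 of \cite{rbn}).
Larson observed that this fails if the pointed maps $f_1$ and $f_2$ are isomorphic and $\sigma_1 = \sigma_2 = 0$.
We call such an $f$ a \emph{rigid double}; an example is two copies of a rational quintic through $10$ points of $\pp^3$.
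He therefore proposed:

\begin{conj}[Conjecture~1.3 of \cite{rbn}] \label{conj}
If $\sigma_1 > 0$ or $\sigma_2 > 0$, then $f$ is a BN-curve if and only if $\rho(d, g, r) \geq 0$.
\end{conj}

Our main theorem proves this conjecture. It also shows that when $\sigma_1 = \sigma_2 = 0$,
the rigid doubles are the only exceptions.

\begin{thm} \label{main}
Let $r \geq 3$, and let $f_i \colon C_i \to \pp^r$ be BN-curves passing through a set $\Gamma$ of $n \geq 1$ general points.
Then $f \colon C_1 \cup_\Gamma C_2 \to \pp^r$ is a BN-curve if and only if $\rho(d, g, r) \geq 0$ and $f$ is not a rigid double.

If each $f_i$ is general in a component of the space of BN-curves through $\Gamma$, then $f$ is interior.
\end{thm}

For $r \leq 2$ the question reduces to the irreducibility of Hurwitz spaces and Severi varieties,
so we assume $r \geq 3$ throughout. The following cases were known.
\begin{itemize}
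\item One has $(r + 1) d_i - r g_i + r \geq rn$ for some $i$ (Theorem~1.6 of \cite{rbn}).
\item Both curves are nonspecial, and either both are linearly normal, or $\sigma_i \geq 2$ for some $i$ with $d_i > g_i + r$,
or $\sigma_i \geq 4$ for some $i$ (Theorem~1.4 of \cite{rbn}).
\item One has $r = 3$ and $(\sigma_1, \sigma_2) \neq (0, 0)$ \cite{rbn2}.
\end{itemize}
The last two results are proved by repeatedly breaking a line off one curve and attaching it to the other.
As noted in \cite{rbn}, this method extends to special curves given an interpolation theorem for them, which is now
available \cite{lv}. However, it needs room to degenerate a curve while keeping $\Gamma$ general,
and there is none when $\sigma_1 = \sigma_2 = 0$.

\medskip

We argue differently, using a criterion which applies to any dual graph. Put $T_C = \mathcal{H}om(\Omega_C, \oo_C)$.
Call a stable map $f \colon C \to \pp^r$
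\emph{strongly unobstructed} if $H^1(T_C) \to H^1(f^* T_{\pp^r})$ is surjective.
Then $\bar{M}_g(\pp^r, d)$ is smooth at $f$ of dimension $(r + 1)d - (r - 3)(g - 1)$, and any set of nodes
can be smoothed while keeping the others (cf.\ \cite{hh}).

\begin{thm} \label{crit}
Let $f \colon C \to \pp^r$ be a nondegenerate, strongly unobstructed stable map of genus $g$.
Suppose that each component of the normalization of $C$, marked at the preimages of the nodes,
is either rational or a general pointed curve. If
\begin{equation} \label{small}
(r + 1) \cdot h^1(f^* \oo_{\pp^r}(1)) \leq g,
\end{equation}
then $f$ is an interior BN-curve.
\end{thm}

The components are only assumed general one at a time; their moduli may be related.
If $f$ is linearly normal, then \eqref{small} says exactly that $\rho \geq 0$. For example:

\begin{cor} \label{many}
Let $C_1, \ldots, C_l \to \pp^r$ be BN-curves with $d_i \leq g_i + r$, glued in pairs at general points of $\pp^r$.
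Suppose each $C_i$ with $i \geq 2$ meets $C_1 \cup \cdots \cup C_{i - 1}$ in at least $r + 1$ nodes.
Then the union is a BN-curve if and only if its Brill--Noether number is nonnegative.
\end{cor}

We prove Theorem~\ref{crit} in Section~\ref{sec:crit}. If the smoothings of $f$ had special moduli, they would carry
large families of special line bundles. We force these to degenerate at prescribed nodes, which contradicts the
Brill--Noether theorem on a partial normalization. This use of excess dimension is in the spirit of \cite{fhl}.

It then remains to prove \eqref{small} for $C_1 \cup_\Gamma C_2$. If it fails, then $C_1$ has a large linear series
whose projections from the points of $\Gamma$ are all special, unless the union is a rigid double (Section~\ref{sec:main}).
In Section~\ref{sec:proj} we show that no such series exists. The only interpolation theorem we need is the one for
nonspecial curves \cite{aly}.

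\paragraph{Note:} We work over $\mathbb{C}$. By the Lefschetz principle, the results hold over any algebraically
closed field of characteristic zero.

\section{Proof of Theorem~\ref{crit}} \label{sec:crit}

In this section a \emph{sheaf} is a torsion-free sheaf of rank one on an irreducible nodal curve.
For a family of such curves, sheaves of given degree form the compactified Jacobian, which is
proper over the base \cite{ak}. Its total space is smooth when the family is versal (Corollary~B.2 of \cite{fgs}).

\begin{lm} \label{neck}
Let $C_t$ be a sequence of smooth curves with simple Jacobians, converging to an irreducible nodal curve $C'$.
Let $\Delta$ be a set of nodes of $C'$, and let $F_t \subset \Pic^d(C_t)$ be closed irreducible subvarieties of dimension at least $\#\Delta$.
Then some limit of points of the $F_t$ is a sheaf which is locally free at no node of $\Delta$.
\end{lm}
\begin{proof}
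For $j \in \Delta$, let $\gamma_j \subset C_t$ be the vanishing cycle. Let $\eta_j$ be the real harmonic form whose
periods are the intersection numbers with $\gamma_j$, and write $\eta_j = \operatorname{Re} \omega_j$ with $\omega_j$ holomorphic.
Fix points $o_t \in C_t$ converging to a smooth point $o \in C'$. By Abel's theorem, there are well-defined maps
\[\phi_j \colon \Pic^d(C_t) \to \mathbb{R}/\mathbb{Z}, \qquad \oo\Big(\sum n_x x\Big) \mapsto \sum n_x \int_{o_t}^x \eta_j.\]

We claim that $\phi = (\phi_j)$ maps $F_t$ onto $(\mathbb{R}/\mathbb{Z})^\Delta$.
The $\gamma_j$ are disjoint, and they are independent in homology because $C'$ is irreducible. So the $\eta_j$ are a basis of an isotropic
subspace. This subspace meets its Hodge star only in zero, and hence the $\omega_j$ are independent over $\mathbb{C}$.
By a theorem of Ran (\cite{ran}; see Section~1 of \cite{deb}), no nonzero decomposable holomorphic $e$-form on a simple abelian variety
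vanishes on an $e$-dimensional subvariety. So $\bigwedge \omega_j$ is nonzero on a resolution of $F_t$.
Up to a constant, it is the $(\#\Delta, 0)$-part of the class of $\bigwedge \eta_j$, which is the pullback under $\phi$ of the volume form.
That class is therefore nonzero, which proves the claim.

Choose $L_t \in F_t$ with $\phi_j(L_t) = 1/2$ for all $j$. After passing to a subsequence, $L_t$ converges to a sheaf $L$.
Suppose $L$ is locally free at the node $j$. For $l \gg 0$, pick a section of $L(l o)$ not vanishing at this node, and extend it to sections of $L_t(l o_t)$.
Their divisors have fixed degree, and lie in the complement $\Omega_t \subset C_t$ of a fixed neighborhood of the node.
On $\Omega_t$ we have $\eta_j = d\psi_t$, with $\psi_t$ harmonic and $\psi_t(o_t) = 0$.

Write the $j$th neck as $zw = \epsilon$. The class of $\eta_j$ has a representative supported on this neck, built from $d\log|z| / \log|\epsilon|$,
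of squared norm $O(1/|\log |\epsilon||)$. Harmonic forms minimize the norm in their class, so $\|\eta_j\| \to 0$.
Hence $\psi_t \to 0$ uniformly on compact subsets of the connected smooth locus of $C'$. By the maximum principle on the other necks,
$\psi_t \to 0$ uniformly on $\Omega_t$. Thus $\phi_j(L_t) \to 0$, a contradiction.
\end{proof}

The next lemma is a standard consequence of the work of Eisenbud and Harris.

\begin{lm} \label{bn}
Fix integers $a, s \geq 1$ and $N \geq 0$. Let $Y_0$ be a curve of compact type whose components, marked at the nodes, are each rational or general.
Let $Y$ be a smooth curve close enough to $Y_0$. Let $Y'$, of genus $g'$, be obtained from $Y$ by gluing at most $N$ general pairs of points.
Then the sheaves on $Y'$ with $\chi = a - s$ and $h^0 \geq a$ form a family of dimension at most $g' - as$, which is empty if $g' < as$.
\end{lm}
\begin{proof}
Mark $N$ further general points on $Y_0$. By Theorem~4.5 of \cite{eh} and additivity of the Brill--Noether number,
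limit linear series on $Y_0$ with prescribed ramification at these points have dimension at most the Brill--Noether
number minus the total weight of ramification. By semicontinuity, the same bound holds for linear series of bounded degree on $Y$,
with ramification at general points $x_1, \ldots, x_N$.

A sheaf on $Y'$ is pushed forward from a line bundle on a partial normalization, so it suffices to treat line bundles.
Say $Y'$ is obtained by gluing $x_j$ to $y_j$ for $j \leq N'$. An $a$-dimensional space of sections pulls back to a linear
series $V$ on $Y$ on which each $x_j + y_j$ imposes at most one condition. The series $V$ determines the gluing of the line bundle, except at the
$b$ pairs which impose no condition. Letting $y_j$ tend to $x_j$ gives ramification of weight at least $a - 1$ at each $x_j$,
and at least $2a$ at these $b$ points. The Brill--Noether number of $V$ is $g' - N' - a(s - N')$. So our line bundles depend on at most
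\[g' - N' - a(s - N') - N'(a - 1) - b(a + 1) + b \leq g' - as\]
parameters, and there are none if $g' < as$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
The map $f$ lies on a unique component $X$, whose general member is a nondegenerate map from a smooth curve.
A general $g^r_d$ on a general curve is very ample for $r \geq 3$ \cite{cusp}, so it suffices to show that $X$ dominates $\bar{M}_g$.

Let $a$ and $s$ be the values of $h^0(\oo(1))$ and $h^1(\oo(1))$ on the general member of $X$. If $s = 0$, the Euler sequence shows that
the pullback of $T_{\pp^r}$ has no $H^1$, and we are done. So assume $s \geq 1$; then $g \geq 4$.

Let $\Pi$ be the closure of the image of $X$ in the universal Picard variety, and let $c$ be its codimension.
The general fiber of $X \dashrightarrow \Pi$ has dimension at most $(r + 1) a - 1$, while $\dim X = (r + 1)(a - s) + 4g - 4$.
By \eqref{small} and semicontinuity, we get
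\[c \leq (r + 1) s \leq \min(g, as).\]
Let $W \subset \bar{M}_g$ be the image of $X$, and let $\delta$ be its codimension.
The general fiber of $\Pi$ over $W$ has dimension
\[e = g - c + \delta \geq \delta.\]
We must show $\delta = 0$.

\paragraph{Step 1: A very general curve in $W$ has simple Jacobian.}
By Hopf's lemma, the product of nonzero spaces $A$ and $B$ of sections of line bundles on an integral curve has dimension at least
$\dim A + \dim B - 1$. Applied to the Petri map, this gives $\delta \leq e \leq g - (a + s - 1) \leq g - 2$.

We now recall the known bound on families of nonsimple Jacobians (cf.\ \cite{cgt}). If the very general Jacobian were not simple,
the variation of Hodge structure would split orthogonally over an analytic open subset of $W$. Let $H^0(\omega) = A \oplus B$ be the resulting
splitting. The product $A \cdot B \subset H^0(\omega^{\otimes 2})$ is conormal to $W$, so $\delta \geq g - 1$. This is a contradiction.

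\paragraph{Step 2: Choice of a nodal curve.}
Choose a spanning tree of the dual graph of $C$. Deform $f$ so as to smooth the nodes in the tree and keep the other $N$ nodes.
This gives an irreducible nodal curve in $W$, whose normalization $Y$ is as in Lemma~\ref{bn}.

Consider the configurations in $Y^{2N}$ which glue to a curve in $W$. They form a nonempty locus, of codimension at most $\delta$
because the stack $\bar{M}_g$ is smooth. A component of this locus dominates the product of all but at most $\delta$ of the factors.
So there is a curve $C' \in W$ with normalization $Y$, and a set $\Delta$ of at most $\delta$ of its nodes, such that
the nodes outside $\Delta$ come from general pairs of points of $Y$.

\paragraph{Step 3: A dimension count.}
Let $U$ be a small versal deformation space of $C'$, and let $U_\Delta \subset U$ be the locus where the nodes in $\Delta$ persist.
Let $\mathcal{J} \to U$ be the compactified Jacobian, and $\bar{\Pi} \subset \mathcal{J}$ the closure of $\Pi$.
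Let $B \subset \mathcal{J}$ consist of the sheaves over $U_\Delta$ which are locally free at no node of $\Delta$.
These are the pushforwards of sheaves on the partial normalization at $\Delta$, so $B$ has pure dimension $\dim U_\Delta + g - \#\Delta$.

Since $e \geq \#\Delta$, Step~1 and Lemma~\ref{neck} show that $\bar{\Pi}$ meets $B$ over $C'$. As $\mathcal{J}$ is smooth,
the intersection has dimension at least $\dim B - c$ there. By Lemma~\ref{bn}, its fiber over $C'$ has dimension at most $g - \#\Delta - as$.
So its image has dimension at least $\dim U_\Delta + as - c \geq \dim U_\Delta$, and $W$ contains $U_\Delta$.

In particular, $W$ contains a curve obtained from $Y$ by gluing $N$ general pairs. The fiber of $\bar{\Pi}$ over this curve has dimension
at least $e$, and at most $g - as$ by Lemma~\ref{bn}. Therefore $\delta = e - g + c \leq c - as \leq 0$.
\end{proof}

\section{Projection from a marked point} \label{sec:proj}

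Let $V$ and $T$ be spaces of sections of line bundles $L$ and $M$ on a smooth curve $C$. Define
\[R(V, T) = \Big\{\sum v_i \otimes t_i \in V \otimes T : \sum v_i t_i = \sum v_i' t_i = 0\Big\}.\]
Derivatives are taken in any local coordinate and trivialization; the choice does not matter.
For $\alpha \in V \otimes T$ and $z \in V^\vee$, write $\alpha(z) \in T$ for the contraction. For $x \in C$, write $\bar{x} \in V^\vee$
for evaluation at $x$, which is defined up to a scalar. We will use the following facts.

\begin{enumerate}
\item[(R1)] Differentiating $\sum v_i t_i = 0$ shows that $R(V, T) = R(T, V)$, and that $\alpha(\bar{x}) \in T(-2x)$ for $\alpha \in R(V, T)$.
\item[(R2)] A nonzero element of $R(V, T)$ has rank at least $3$, since two independent sections have nonzero Wronskian.
\item[(R3)] If $K \subset R(V, T)$ has dimension at least $2$ and $(x, z)$ is general, then $\alpha(z) \in T(-2x)$ imposes two conditions on $K$.
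\end{enumerate}
For (R3), recall that two linear maps whose values are everywhere dependent are either proportional or both of rank at most one.
So by (R2), the image of $K$ in $T$ under a general $z$ has dimension at least $2$. A general double point imposes two conditions on it.

For the rest of this section, $(C, \Gamma)$ is a general $n$-pointed curve of genus $g$, and $L$ is a general line bundle on it. We put
\[M = \omega_C(\Gamma) \otimes L^{-1}, \quad T = H^0(M), \quad h = \chi(L), \quad m = \chi(M) = n - h,\]
and assume $h, m \geq 3$. Both bundles are general and nonspecial. Exchanging them is Gale duality (cf.\ \cite{ep}).

\begin{lm} \label{interp}
Let $V \subset H^0(L)$ be general of dimension $a \geq 3$, and put $\epsilon = am - (4g + 2n - 4)$. Then
\[\epsilon \leq \dim R(V, T) \leq \max(2, \epsilon).\]
If $a < h$, then $\dim R(V, T) = \max(0, \epsilon)$.
\end{lm}
\begin{proof}
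Let $N$ be the normal bundle of the immersion $C \to \pp^{a - 1}$ given by $V$.
Then $N^\vee \otimes L$ is the kernel of the map from $V \otimes \oo_C$ to the $1$-jets of $L$. Hence
\[R(V, T) = H^0(N^\vee \otimes \omega_C(\Gamma)) = H^1(N(-\Gamma))^\vee, \qquad \chi(N(-\Gamma)) = -\epsilon.\]
By Theorem~1.3 of \cite{aly}, one of $H^0(N(-\Gamma))$ and $H^1(N(-\Gamma))$ vanishes, unless $g = 2$ and $a = h \in \{4, 5, 6\}$.
(For $a = 3$ this is clear, as $N$ is a nonspecial line bundle.)

Consider these exceptions. If $a \in \{4, 5\}$, the curve passes through $9$ general points by Corollary~1.4 of \cite{aly}.
So $h^1(N(-\Gamma)) = 0$ for $n \leq 9$, and $h^0(N(-\Gamma)) = 2$ for $n = 9$. Each further general point lowers a nonzero $h^0$.
For $n = 10$ we get $h^0 \leq 1$ and $\chi \geq -1$, so $h^1 \leq 2$. For $n \geq 11$ we get $h^0 = 0$.

If $a = 6$ and $m \neq 6$, exchange $L$ and $M$ using (R1). For $m = 5$ this shows that $h^0(N(-\Gamma)) = 0$ when $n = 11$.
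So the same holds when $n = 12$, which is the case $m = 6$.
\end{proof}

The point of the next result is that $H$ is arbitrary; it may depend on $V$ and $\Gamma$.

\begin{prop} \label{key}
Suppose $\sigma := 4g + 2n - 4 - (r + 1) m \geq 0$, and let $V \subset H^0(L)$ be general of dimension $r + 1$.
Let $H \supsetneq V$ be any subspace of $H^0(L)$ whose codimension $u$ satisfies $2u < m$.
Then there are a point $p \in \Gamma$ and a subspace $V' \subset H(-p)$ of dimension $r + 1$ with $\dim R(V', T) \leq 2$.
\end{prop}
\begin{proof}
Put $k = h - r - 1$, so that $u < k$. Choose $k$ points $q_1, \ldots, q_k$ of $\Gamma$, and let $\Gamma_0$ be the remaining points. Put
\[L_0 = L(-q_1 - \cdots - q_k), \qquad V_0 = H^0(L_0), \qquad E = R(V_0, T).\]
Then $(C, \Gamma_0, L_0)$ is general and has the same bundle $M$. The $q_i$ are general with respect to it, and $\dim V_0 = r + 1$.
Let $E_j = R(V_0(-q_j), T)$, which is the kernel of $\alpha \mapsto \alpha(\bar{q}_j)$ on $E$. Lemma~\ref{interp} gives
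\begin{equation} \label{dims}
2k - \sigma \leq \dim E \leq 2k, \qquad \dim E_j \leq \max(2, 2k - \sigma - m + 2).
\end{equation}
For the second bound, specialize $q_j$ to a point of $\Gamma_0$ and remove that point from $\Gamma_0$.

For $w \in (V_0^\vee)^k$, define
\[E(w) = \{\alpha \in E : \alpha(w_i) \in T(-2 q_i) \text{ for all } i\}.\]
By (R1), this space is unchanged if we rescale $w_i$ or add a multiple of $\bar{q}_i$ to it.
Let $I = \{1, \ldots, u + 1\}$. We regard $c \in \pp^u$ as a vector $(c_1, \ldots, c_k)$ supported on $I$.
For $z \in V_0^\vee$ we write $w - cz$ for the tuple $(w_i - c_i z)$.
Suppose from now on that the proposition fails.

\paragraph{Step 1: Degeneration of $V$.}
Choose $e_i \in H^0(L_0(q_i)) \smallsetminus V_0$. A general $V$ has the form
\[V_y = \Big\{v + \sum y_i(v) e_i : v \in V_0\Big\}\]
with $y \in (V_0^\vee)^k$ general. Since $V_y$ is complementary to the span of the $e_i$, the space $H$ contains $\sum c_i e_i$ for some $c \in \pp^u$.
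If $c_j \neq 0$ and $w = y - c y_j / c_j$, then $w_j = 0$ and $V_w \subset H(-q_j)$. So $\dim R(V_w, T) \geq 3$ for each such $j$.
This is a closed condition on $(y, c)$, so every $y$ admits such a $c$.

Identify $V_w$ with $V_0$, and view its elements as rational sections of $L_0$.
Any $\alpha \in R(V_w, T)$ satisfies $\alpha(w_i) \in T(-2q_i)$, because $e_i'$ has a double pole at $q_i$ and no other term of the second
defining equation has a pole there. Now replace $y$ by $\lambda y$ and let $\lambda \to 0$. Taking limits of $c$ and of
three-dimensional spaces of relations, we find that every $y$ admits a $c \in \pp^u$ with
\[\dim E(y - c y_j / c_j) \geq 3 \quad \text{whenever } c_j \neq 0.\]

\paragraph{Step 2: Moving the centers of projection.}
Call $c$ \emph{persistent} for $y$ if
\begin{equation} \label{pers}
\dim E\big(y - c (y_j + \tau \bar{q}_j) / c_j\big) \geq 3
\end{equation}
for all $j$ with $c_j \neq 0$ and all $\tau \in \mathbb{C}$. This is a closed condition on $(y, c)$. We claim that every $y$ admits a persistent $c$.

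Apply Step~1 after replacing $y_i$ by $y_i + \tau_i \bar{q}_i$ for $i \in I$. The $j$th condition then involves only $\tau_j$; it says that
$c_j = 0$, or that \eqref{pers} holds with $\tau = \tau_j$. These conditions define a closed subset of $\mathbb{A}^{u + 1} \times \pp^u$
surjecting onto $\mathbb{A}^{u + 1}$. Take a dominating component, and let $P \subset \pp^u$ be the closure of its image.
Let $I' \subset I$ be the set of $j$ for which the $j$th condition holds on all of $\mathbb{A}^1 \times P$.
For general $c \in P$ and $j \notin I'$, only finitely many values of $\tau_j$ are allowed. Hence $\dim P \geq u + 1 - \# I'$.
So $P$ contains a point with $c_j = 0$ for all $j \notin I'$, and this point is persistent.

\paragraph{Step 3: Counting conditions.}
For $j \in S \subset I$, let $w^{S, j}$ be the tuple whose $i$th entry is $\bar{q}_j$ for $i \in S$, and $y_i$ for $i \notin S$.
If $c$ is persistent with support $S$, then letting $\tau \to \infty$ in \eqref{pers} gives
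\begin{equation} \label{three}
\dim E(w^{S, j}) \geq 3 \quad \text{for all } j \in S.
\end{equation}
The conditions indexed by $S \smallsetminus \{j\}$ are general double points imposed on the linear series $E / E_j \subset T$,
so they have maximal rank. If the $y_i$ with $i \notin S$ are general, (R3) applies to each of the other $k - \#S$ conditions in turn.
By \eqref{dims}, we then have
\begin{equation} \label{count}
\dim E(w^{S, j}) \leq \max(2, \ 2 \#S - \sigma - m + 2).
\end{equation}
Since $2 \#S \leq 2u + 2 \leq m + 1$, this contradicts \eqref{three} unless
\[S = I, \qquad m = 2u + 1, \qquad \sigma = 0.\]
So assume $m = 2u + 1$ and $\sigma = 0$. Then $u \geq 1$. We will vary $y_1$ to force the support of $c$ to shrink.

\paragraph{Step 4: A codimension estimate.}
For a subspace $K \subset E$, let $\Theta(K) \subset V_0^\vee$ be the cone of $z$ for which the map
\[K \to T / T(-2 q_1), \qquad \alpha \mapsto \alpha(z),\]
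is not surjective. Fix general $y_2, \ldots, y_k$. For $j \in S \subset I \smallsetminus \{1\}$, let $K^{S, j} \subset E$ be defined by all
the conditions of $E(w^{S, j})$ except the one at $q_1$. We claim that $K^{S, j}$ has dimension $4$, and that $\Theta(K^{S, j})$ has codimension at least $2$.

The dimension is at least $4$, since $\dim E = 2k$. Specializing $y_i$ to $\bar{q}_j$ for $i \in I \smallsetminus (S \cup \{1\})$,
we may therefore assume by semicontinuity that $S = I \smallsetminus \{1\}$. Write $K = K^{S, j}$.

Let $F \subset E$ be defined by the conditions indexed by $i \notin I$, and let $F_j = F \cap E_j$. By \eqref{dims} and (R3), we have $\dim F = m + 1$ and $\dim F_j \leq 3$.
Since $\dim T(-2q_j) = m - 2$, it follows that $\dim F_j = 3$ and $F / F_j \simeq T(-2 q_j)$.
For general $z$, Lemma~\ref{interp} gives $\dim R(\ker z, T) = 2k - m$, so by (R3) this space meets $F$ in a line. Thus
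\begin{equation} \label{onto}
F(z) := \{\alpha(z) : \alpha \in F\} = T \quad \text{for general } z.
\end{equation}

Up to a scalar, there is a unique $t \in T(-2q_j)$ vanishing doubly at the $u - 1$ points $q_i$ with $i \in S \smallsetminus \{j\}$.
The space $K$ is the preimage of $\mathbb{C} t$ in $F$, so $\dim K = 4$. As these $u - 1$ points vary, the sections $t$ span $T(-2q_j)$.
Indeed, letting the points collide gives the osculating hyperplanes of this linear series, and these span it in characteristic zero.
So the corresponding spaces $K$ span $F$.

Suppose $\Theta(K)$ contains an irreducible hypersurface $\Sigma$. Then $\Sigma$ is a component of $\Theta(F_j)$, which is a proper closed subset by (R3) and
does not depend on those $u - 1$ points. So we may keep $\Sigma$ fixed as they vary.
For general $z \in \Sigma$, the image of $F_j$ in $T / T(-2q_1)$ is nonzero: by (R2), a given nonzero $\alpha \in F_j$ is killed only by a subspace of codimension $2$.
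This image is thus a line, and every $K$ has the same image. Hence $\Sigma \subset \Theta(F)$.

Now vary $q_1$, on which $F$ does not depend. The hypersurface $\Sigma$ lies in the proper closed subset where \eqref{onto} fails, so again we may keep it fixed.
For $z \in \Sigma$, a general double point imposes at most one condition on $F(z)$, and so $\dim F(z) \leq 1$.
If $\Sigma$ is not a hyperplane, a general $z$ is a sum of two points of $\Sigma$. Then \eqref{onto} gives $m \leq 2$, which is false.
If $\Sigma$ is a hyperplane, then as in the proof of (R3), some nonzero $\alpha \in F$ has rank at most $1$ on $\Sigma$.
So $\alpha$ has rank at most $2$, contradicting (R2). This proves the claim.

\paragraph{Step 5: Conclusion.}
Choose a two-dimensional subspace $U \subset V_0^\vee$ meeting each $\Theta(K^{S, j})$ only in zero.
Let $y_1 \in U$ be nonzero, and let $c$ be persistent with support $S$. If $1 \notin S$, then $\dim E(w^{S, j}) = 2$ by Step~4, contradicting \eqref{three}.
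If $1 \in S$, then $w^{S, j}$ does not involve $y_1$, so \eqref{count} applies and gives $S = I$. Thus $c_1$ and $c_2$ never vanish.

Persistence is preserved by $(y_1, c_1) \mapsto (\lambda y_1, \lambda c_1)$. So the persistent pairs form a closed subset of a $\pp^u$-bundle over $\pp U$,
which surjects onto $\pp U$ by Step~2. Take a complete curve in it dominating $\pp U$. On this curve, $c_1 / c_2$ is a nowhere vanishing section of the
pullback of $\oo_{\pp U}(1)$. This is impossible.
\end{proof}

\section{Proof of Theorem~\ref{main}} \label{sec:main}

The space of $n$-pointed BN-curves of degree $d_i$ and genus $g_i$ is irreducible, and by hypothesis it dominates $(\pp^r)^n$.
Let $X_i$ be a dense open subset consisting of embeddings of smooth curves with $H^1(N_{f_i}) = 0$, on which the map to $(\pp^r)^n$ is smooth.
On $X_i$ we have $H^1(N_{f_i}(-\Gamma)) = 0$. The fiber product $X_1 \times_{(\pp^r)^n} X_2$ is smooth, and each of its components dominates both factors.
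For each of its points, the exact sequence
\begin{equation} \label{unob}
0 \to \bigoplus_i N_{f_i}(-\Gamma) \to f^* T_{\pp^r} / T_C \to T_{\pp^r}|_\Gamma \to 0
\end{equation}
on $C = C_1 \cup_\Gamma C_2$ shows that $f$ is strongly unobstructed. In particular $f$ is interior.

Since $\Gamma$ is general, every component of the space of BN-curves through $\Gamma$ meets $X_i$.
So the pair $(f_1, f_2)$ of the theorem is in the closure of a component $Z$ of the fiber product, and lies on $Z$ if $\sigma_1 = \sigma_2 = 0$.
Rigid doubles form a connected component, namely the diagonal. As limits of BN-curves are BN-curves, we may assume that $f$ is general in $Z$.

The condition $\rho \geq 0$ is necessary by the Brill--Noether theorem. We also recall why a rigid double is not a BN-curve.
It lies on a unique component, of dimension $(r + 1) n$. It is also a double cover of $C_1$ branched along $2\Gamma$.
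Moving $C_1$ and the branch divisor gives $(r - 1) n + 2n$ parameters. So the general member of this component is a double cover.

By Theorem~\ref{crit}, it remains to prove the following.

\begin{prop} \label{bound}
Let $f$ be general in $Z$, and put $L = f^* \oo_{\pp^r}(1)$ and $s = h^1(L)$. If $\rho(d, g, r) \geq 0$ and $(r + 1) s > g$, then $f$ is a rigid double.
\end{prop}

We assume these hypotheses until the proposition is proved. Write $L_i = L|_{C_i}$ and $h_i = h^0(L_i)$. Let $H = H^0(L)$, and let $V \subset H$ be the space of linear forms.

If some $H^0(L_i) \to L|_\Gamma$ were surjective, then $s = h^1(L_1) + h^1(L_2)$. The Brill--Noether theorem on $C_1$ and $C_2$ would give
$(r + 1) s \leq g_1 + g_2 \leq g$. Since $\Gamma$ is general on $C_i$, we conclude that $h_i < n$ and $H^0(L_i(-\Gamma)) = 0$.
So $H$ injects into each $H^0(L_i)$. Moreover $H \neq V$, since otherwise $\rho = g - (r + 1) s < 0$.
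Hence $h_i \geq r + 2$. It follows that $L_i$ is a general nonspecial line bundle, and that $V$ is a general subspace of $H^0(L_i)$.

Put $M = \omega_C \otimes L^{-1}$ and $H' = H^0(M)$, so that $\dim H' = s$. The restriction $M_i = \omega_{C_i}(\Gamma) \otimes L_i^{-1}$
has $m_i = n - h_i$ sections. Since the $L_i$ are nonspecial, $H'$ injects into each $T_i = H^0(M_i)$. In this notation,
\begin{equation} \label{sigma}
\sigma_i = 4 g_i + 2n - 4 - (r + 1) m_i.
\end{equation}
Adding these gives $(r + 1)(m_1 + m_2) \leq 4g - 4$, and so $4s > m_1 + m_2$. Order the curves so that $m_1 \geq m_2$.
Since $\dim H = h_1 + h_2 - n + s$, the codimension of $H$ in $H^0(L_1)$ is
\begin{equation} \label{u}
u = m_2 - s < \frac{3 m_2 - m_1}{4} \leq \frac{m_1}{2}.
\end{equation}

Let $\phi_i \colon C_i \to \pp^{s - 1}$ be the map given by $H'$ after removing base points.
When $s \geq 2$, write $\ell_i(x) \subset H'^\vee$ for the two-dimensional space corresponding to the tangent line of $\phi_i$ at $x$.
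It is defined for all $x \in C_i$ by continuity.

\begin{lm} \label{tangent}
We have $s \geq 3$, and $\ell_1(p) = \ell_2(p)$ for some $p \in \Gamma$.
\end{lm}
\begin{proof}
A locally trivial first-order deformation $\xi$ of $(C, L)$ determines a map $H \to H^1(L)$, the obstruction to extending sections (cf.\ \cite{ac}).
View it as an element $o(\xi) \in (H \otimes H')^\vee$, and let $Q$ be the space of all $o(\xi)$.

If $o(\xi)$ vanishes on $V \otimes H'$, then $f$ deforms along $\xi$, so $\xi$ lifts to a tangent vector to $Z$.
But $Z$ is smooth and $h^0(L)$ is constant on it near $f$. So all of $H$ extends, and $o(\xi) = 0$. Therefore
\[\dim Q \leq (r + 1) s.\]

Let $x$ be a smooth point of $C$, with local coordinate $z$. The cocycles $z^{-1}$ and $z^{-1} \partial_z$ show that $Q$ contains the functionals
sending $v \otimes t$ to $v(x) t(x)$ and to $v'(x) t(x)$. Differentiating the first in $x$ shows that it also contains $v(x) t'(x)$.
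If $s \leq 2$, these functionals span $(H \otimes H')^\vee$, which is impossible since $\dim H > r + 1$. So $s \geq 3$.
By continuity, $Q$ contains $\bar{x} \otimes \ell_i(x)$ for every $x \in C_i$, including the nodes.

By \eqref{u}, Proposition~\ref{key} applies to $C_1$. It gives $p \in \Gamma$ and $V' \subset H(-p)$ of dimension $r + 1$ with $\dim R(V', T_1) \leq 2$.
The annihilator of $Q$ in $V' \otimes H'$ is contained in $R(V', T_1)$. On the other hand, the subspace $\bar{p} \otimes (\ell_1(p) + \ell_2(p))$ of $Q$
vanishes on $V' \otimes H'$. Hence
\[2 \geq (r + 1) s - \dim Q + \dim(\ell_1(p) + \ell_2(p)) \geq \dim(\ell_1(p) + \ell_2(p)). \qedhere\]
\end{proof}

Let $\mathcal{P}$ be the space of pairs $(C_1 \cup_\Gamma C_2, L)$, which has dimension $4g_1 + 4g_2 + 3n - 7$, and let $\Pi \subset \mathcal{P}$ be the image of $Z$.
Near our general point, $\Pi$ is the whole locus where $h^1(L) = s$, since $V$ can be deformed along that locus.
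For the same reason, every $\xi$ with $o(\xi) = 0$ is tangent to $\Pi$.

We have $\dim Z = \dim \mathcal{P} + (r + 1)(h_1 + h_2 - n) - 1$, and the general fiber of $Z \to \Pi$ has dimension $(r + 1) \dim H - 1$.
So $\dim \Pi = \dim \mathcal{P} - (r + 1) s$. Put $\delta_i = m_i - s \geq 0$. By \eqref{sigma}, this becomes
\begin{equation} \label{dimPi}
\dim \Pi = 2 g_1 + 2 g_2 + n - 3 + \frac{\sigma_1 + \sigma_2 + (r + 1)(\delta_1 + \delta_2)}{2}.
\end{equation}

\begin{lm} \label{image}
The maps $\phi_1$ and $\phi_2$ have the same image.
\end{lm}
\begin{proof}
The equality $\ell_1(p) = \ell_2(p)$ holds, at the same node $p$, on an open subset of $\Pi$.
Let $\nu \colon \tilde{C} \to C$ be the normalization at $p$.

Suppose first that $H'$ vanishes at $p$. Then $H' = H^0(\omega_{\tilde{C}} \otimes \nu^* L^{-1})$.
So regluing $(\tilde{C}, \nu^* L)$ at any nearby points $x_1 \in C_1$ and $x_2 \in C_2$ gives a point of $\Pi$ with the same maps $\phi_i$.
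Thus $\ell_1(x_1) = \ell_2(x_2)$ for all such points, and $\phi_1(C_1)$ is a line. This contradicts $s \geq 3$.

So $H'$ does not vanish at $p$. Since $L$ is base point free, Serre duality gives $H^0(\nu^* M) = H'$.
Consider the map on $\mathcal{P}$ which remembers only $(\tilde{C}, \nu^* M)$.
Its fiber has coordinates $(x_1, x_2, \lambda)$, where $\lambda$ is the gluing of $M$. In this fiber, $\Pi$ is defined by
\[t(x_1) = \lambda \, t(x_2) \quad \text{for all } t \in H'.\]
The three partial derivatives of this system lie in the two-dimensional space $\ell_1(p) = \ell_2(p)$.
So there is a nonzero vertical tangent vector $\xi$ along which $H'$ extends. By duality $o(\xi) = 0$, and so $\xi$ is tangent to $\Pi$.
As our point is general, $\Pi$ meets the fiber in positive dimension. Since $(x_1, x_2)$ determines $\lambda$,
there are infinitely many pairs with $\phi_1(x_1) = \phi_2(x_2)$.
\end{proof}

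\begin{proof}[Proof of Proposition~\ref{bound}]
Let $D$ be the normalization of the common image, $\gamma$ its genus, and $M_0 = \oo_D(1)$. Write $h^0(M_0) = s + w$.
The map $\phi_i$ factors through a map $\pi_i \colon C_i \to D$ of some degree $k_i$, and $M_i = \pi_i^* M_0(B_i)$, where $B_i$ is the base divisor of $H'$.

We bound $\dim \Pi$ from above. Fix $D$, $M_0$, the $\pi_i$, and the $B_i$. Each node is specified by two points and a gluing, and imposes one linear condition on $H^0(M_0)$.
These conditions cut out $H'$, so $w$ of the nodes already determine $H'$. They contribute at most $3w$ parameters.
Each other node contributes at most one. Indeed, if $H'$ vanishes there, then the two points lie in $B_1$ and $B_2$ and only the gluing is free.
Otherwise, the point on $C_1$ determines the rest up to finitely many choices.
So the nodes contribute at most $n + 2w$ parameters. We now show that $\sigma_i = \delta_i = 0$ for both $i$.

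\paragraph{\boldmath Case 1: $\gamma \geq 1$.}
Since each $C_i$ is general, we have $g_1 = g_2 = \gamma$, and $\pi_i$ is an isomorphism (or, if $\gamma = 1$, an \'etale cover).
Put $b = h^1(M_0)$. By the Brill--Noether theorem, $(D, M_0)$ depends on at most $4\gamma - 3 - (s + w) b$ parameters, after subtracting automorphisms.
Also $\deg B_i \leq \deg M_i - \deg M_0 = \delta_i - w + b$. Since $s \geq 3$, we get
\[\dim \Pi \leq 4 \gamma + n - 3 + \delta_1 + \delta_2.\]
Comparing with \eqref{dimPi} gives $\sigma_i = \delta_i = 0$.

\paragraph{\boldmath Case 2: $\gamma = 0$.}
Here $\deg M_0 = s + w - 1$. Put $\beta_i = (s + w - 3)(k_i - 1) \geq 0$. The triple $(C_i, \pi_i, B_i)$ depends on at most
\[2 g_i + 2 k_i - 2 + \deg B_i = 3 g_i + \delta_i - w - \beta_i\]
parameters, of which three come from $\operatorname{Aut} D$. Since $(C_i, M_i)$ is general, this number is at least $4 g_i$. That is,
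$g_i \leq \delta_i - w - \beta_i$. Adding the parameters of the nodes gives
\[\dim \Pi \leq n - 3 + \sum_i (3 g_i + \delta_i - \beta_i).\]
Comparing with \eqref{dimPi}, we obtain
\[\frac{\sigma_1 + \sigma_2 + (r + 1)(\delta_1 + \delta_2)}{2} \leq \sum_i (g_i + \delta_i - \beta_i) \leq \sum_i (2 \delta_i - w - 2 \beta_i).\]
Since $r \geq 3$, equality holds throughout. So $\sigma_i = \beta_i = w = 0$, and $g_i = \delta_i$, and $(r - 3) \delta_i = 0$.

Suppose some $\delta_i > 0$. Then $r = 3$ and $g_i > 0$. So $k_i > 1$, and $\beta_i = 0$ forces $s = 3$.
Thus $m_i = g_i + 3$, and \eqref{sigma} gives $n = 8$. But then $h_i = 5 - g_i < r + 2$, a contradiction.

\medskip

In both cases $\sigma_1 = \sigma_2 = 0$ and $H' = T_1 = T_2$. A general line bundle with at least three sections is base point free and gives a birational map.
The points of $\Gamma$ are general on $C_1$, so they map to smooth points of the image.
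Hence the $\pi_i$ identify $(C_1, \Gamma)$ with $(C_2, \Gamma)$, and $M = \pi^* M_1$ for the resulting double cover $\pi \colon C \to C_1$.
We have $\omega_C = \pi^* (\omega_{C_1}(\Gamma))$ and $\pi_* \oo_C = \oo_{C_1} \oplus \oo_{C_1}(-\Gamma)$. Therefore $L = \pi^* L_1$, and
\[H = H^0(L_1) \oplus H^0(L_1(-\Gamma)) = H^0(L_1).\]
So $f$ factors through $\pi$, and is a rigid double.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{many}]
As above, we may assume that each component, marked at its nodes, is a general pointed BN-curve.
The analog of \eqref{unob} shows that the union is strongly unobstructed. Each component is linearly normal, since $d_i \leq g_i + r$.
So any section of $\oo(1)$ on the union vanishes on $C_1$ after subtracting a linear form. It then vanishes on each later $C_i$ in turn, because it
restricts to a linear form vanishing at $r + 1$ general points. Thus the union is linearly normal, and Theorem~\ref{crit} applies whenever $\rho \geq 0$.
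\end{proof}

\end{document}
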